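\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\opt}{\textsc{Opt}}
\newcommand{\blk}[4]{\draw (#1,#3) rectangle (#2,#3+1); \node at ({(#1+#2)/2},#3+0.5) {#4};}

\begin{document}

\title{Preemptive total completion time on two unrelated machines\\ is strongly NP-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study preemptive scheduling on unrelated machines, with the objective of minimising total completion time. The problem is solvable in polynomial time if preemption is forbidden or if the machines are uniform. It has been known since 2001 to be NP-hard if the number of machines is part of the input, but the case of a fixed number of machines has remained open. Our main result is that the problem is strongly NP-hard already on two machines. For every fixed number $m\ge 2$ of machines we also rule out a fully polynomial-time approximation scheme, unless $\mathrm{P}=\mathrm{NP}$. As a polynomial-time approximation scheme is known, this settles the approximability as well. The same hardness holds for two unrelated machines with job splitting, even without setup times. On the way we prove strong NP-hardness of Vickson's single-machine problem with controllable processing times. We close with a summary of the status of related problems.
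\end{abstract}

\section{Introduction}\label{sec:intro}

This paper is about {\em preemptive} scheduling on {\em unrelated} machines. Every job has its own processing time on every machine. A job may be interrupted and continued on any machine, but no job may run on two machines at once, and no machine may run two jobs at once. The goal is to minimise the sum of the completion times. In the notation of Graham et al.~\cite{graham} this problem is $R|pmtn|\sum C_j$, or $Rm|pmtn|\sum C_j$ if the number of machines is a constant $m$. There are no weights, release dates or precedence constraints.

The neighbouring problems are easy. On identical machines preemption does not help~\cite{mcnaughton}, and scheduling the shortest job first is optimal. On uniform machines it is optimal to keep the shortest remaining job on the fastest machine, the next one on the second fastest machine, and so on~\cite{gonzalez}. On unrelated machines without preemption, the problem is an assignment problem~\cite{bruno,horn}.

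The combination of preemption and unrelated machines has been much harder to classify. It appears as an open problem in the surveys~\cite{graham,llrs}. Sitters~\cite{sitters01} proved it strongly NP-hard, and later APX-hard~\cite{sitters17}; see also~\cite{elements}. In these reductions the number of machines grows with the instance. For fixed $m$, Afrati et al.~\cite{afrati} gave a polynomial-time approximation scheme (PTAS), which also handles weights and release dates. To our knowledge, neither a polynomial-time algorithm nor NP-hardness, even in the weak sense, was known for any fixed $m\ge2$. We prove that $R2|pmtn|\sum C_j$ is strongly NP-hard.

Our starting point is the work of Schalekamp et al.~\cite{split} on identical machines with {\em job splitting} and setup times. In that model a job may run on several machines at once, and they minimise total completion time on two machines in polynomial time. (See Correa, Verdugo and Verschae~\cite{cvv} for approximation algorithms, also on unrelated machines.) We take two ideas from~\cite{split}. The first is to describe a schedule by an order of the jobs, and to leave the sizes of the job parts to a linear program. The second is to choose weights that turn the total weighted completion time into a sum of squares of loads, so that an optimal schedule has to solve a partition problem. Our problem has no weights to choose. The main new step is to obtain both the squares and the weights from small differences between the jobs, in the presence of a slow second machine.

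A small example shows what such a machine does. There are three jobs, with processing times $20,20,22$ on machine 1 and $80,80,44$ on machine 2. The non-preemptive schedule in Figure~\ref{fig:ex}(a) has value $104$. Moving job 3 to machine 1 as soon as that machine is free gives value $102$, see Figure~\ref{fig:ex}(b). It is better still to let job 3 overtake job 2, although it is the longer job on machine 1. Machine 2 is then released earlier and can work ahead on job 2. This gives the schedule in Figure~\ref{fig:ex}(c), of value $101$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=0.2cm,y=0.45cm,font=\small]
\node at (-3,7) {(a)};
\blk{0}{20}{7}{1}\blk{20}{40}{7}{2}\blk{0}{44}{6}{3}
\node[right] at (51,7) {$20+40+44$};
\node at (-3,4) {(b)};
\blk{0}{20}{4}{1}\blk{20}{40}{4}{2}\blk{40}{42}{4}{3}\blk{0}{40}{3}{3}
\node[right] at (51,4) {$20+40+42$};
\node at (-3,1) {(c)};
\blk{0}{20}{1}{1}\blk{20}{32}{1}{3}\blk{32}{49}{1}{2}\blk{0}{20}{0}{3}\blk{20}{32}{0}{2}
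\node[right] at (51,1) {$20+32+49$};
\end{tikzpicture}
\caption{Three schedules for the example, with their completion times. In each chart the upper row is machine 1.}\label{fig:ex}
\end{figure}

Thus the slow machine prepares some of the jobs, one after the other, and hands each of them over to the fast machine. Count the duration of a preparation by the number of jobs that the fast machine completes in the meantime. Then the preparations form a single-machine schedule with integer lengths. We will force each length to be one of two consecutive integers, and we will control both the weight of the job and the price of the shorter length. This is a case of the problem with {\em controllable processing times} of Vickson~\cite{vickson}. That problem was shown to be weakly NP-hard by Wan, Yen and Li~\cite{wan} and by Hoogeveen and Woeginger~\cite{hoogeveen}. We need strong NP-hardness, of which we know no earlier proof.

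Section~\ref{sec:prelim} presents the linear program and the sum-of-squares identity. In Section~\ref{sec:slow} we show that with a slow second machine our problem becomes a pure ordering problem. In Section~\ref{sec:comp} we prove hardness for controllable processing times, and in Section~\ref{sec:main} we connect the two problems and obtain the main theorem. Section~\ref{sec:split} extends the result to job splitting. The last section places the results in a table of related problems.

\section{Preliminaries}\label{sec:prelim}

An instance consists of $n$ jobs. Job $j$ has positive integer processing times $a_j$ on machine 1 and $b_j$ on machine 2. We measure work in time units of machine 1. So job $j$ needs $a_j$ units of work, which machine 1 supplies at rate $1$ and machine 2 at rate $\gamma_j=a_j/b_j$. We write $C_j$ for the completion time of job $j$ and $\opt$ for the minimum of $\sum_j C_j$.

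Given a schedule, number the jobs $0,1,\dots,n-1$ in order of completion. {\em Period} $k$ is the interval from $C_{k-1}$ to $C_k$, where $C_{-1}=0$. Its length is counted $n-k$ times in the objective. A pair $(h,j)$ describes that machine 1 runs $h$ and machine 2 runs $j$, where the symbol $*$ stands for idling. The pair is {\em admissible} in period $k$ if $h,j\in\{k,\dots,n-1\}\cup\{*\}$ and $h$ and $j$ are not the same job.

Let $y_{hjk}$ be the time spent on an admissible pair $(h,j)$ in period $k$. The schedule gives a solution, of the same value, to the linear program
\begin{equation}\label{eq:LP}
\begin{array}{cll}
\mbox{min} & \displaystyle\sum_{k}(n-k)\sum_{h,j}y_{hjk}\\[3mm]
\mbox{s.t.} & \displaystyle\sum_{k}\sum_h \big(y_{jhk}+\gamma_j\,y_{hjk}\big)=a_j, & j=0,\dots,n-1,\\[3mm]
& y\ge 0.
\end{array}
\end{equation}
Conversely, running the pairs of a solution in order of $k$ gives a schedule of at most the same value. The decision version of the problem is therefore in NP, with the order as a certificate. Formulations of this type go back to Lawler and Labetoulle~\cite{lawler}. We will use the dual bound, with the convention $u_*=\gamma_*=0$.

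\begin{lemma}\label{lem:dual}
Consider a schedule with $C_0\le\dots\le C_{n-1}$. Suppose that the numbers $u_0,\dots,u_{n-1}$ satisfy $u_h+\gamma_ju_j\le n-k$ for every $k$ and every pair $(h,j)$ that is admissible in period $k$. Then $\sum_jC_j\ge\sum_ju_ja_j$.
\end{lemma}
\begin{proof}
Multiply the constraint of job $j$ in~(\ref{eq:LP}) by $u_j$ and add. This gives
\[
\sum_j u_ja_j=\sum_k\sum_{h,j}(u_h+\gamma_ju_j)\,y_{hjk}\le\sum_k(n-k)\sum_{h,j}y_{hjk}=\sum_jC_j.\qedhere
\]
\end{proof}

We also work with non-preemptive schedules on a single machine. To keep the two settings apart, we speak there of {\em tasks}. Task $i$ has length $x_i>0$ and weight $w_i>0$, and its {\em ratio} is $w_i/x_i$. The tasks run back to back from time $0$, and $F_i$ is the time at which task $i$ finishes. Part (i) of the next lemma is the identity behind the hardness proofs in~\cite{split}. Part (ii) is a standard form of Smith's rule~\cite{smith}; its convexity was exploited by Skutella~\cite{skutella}.

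\begin{lemma}\label{lem:squares}
(i) In every order, $\sum_i x_iF_i=\frac12\big(\sum_ix_i\big)^2+\frac12\sum_ix_i^2$.

(ii) The minimum of $\sum_iw_iF_i$ over all orders is
\[
\frac12\sum_iw_ix_i+\frac12\sum_{i}\sum_{i'}x_ix_{i'}\min\Big\{\frac{w_i}{x_i},\frac{w_{i'}}{x_{i'}}\Big\}.
\]
\end{lemma}
\begin{proof}
Each task $i$ contributes $w_ix_i$ to $\sum_iw_iF_i$. Each unordered pair of distinct tasks $i,i'$ contributes $x_ix_{i'}$ times the ratio of the later one. Ordering by non-increasing ratio minimises all these terms at once, which proves (ii). If $w_i=x_i$ for all $i$, then all ratios are $1$ and the order does not matter, which proves (i).
\end{proof}

All our reductions run in polynomial time when input and output are written in unary. Hence they preserve strong NP-hardness.

\section{A slow second machine}\label{sec:slow}

Suppose that all jobs take about the same time on machine 1 and that machine 2 is very slow. One unit of work that machine 2 does on job $j$ advances $n-j$ completions on machine 1. So in period $k$ machine 2 should run a job $j>k$ that maximises $\gamma_j(n-j)$. This suggests the following problem.

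An instance of \textsc{Ordering} consists of $n\ge2$ jobs with integers $\alpha_j\ge0$ and $g_j\ge1$, and an integer $\Theta$. An {\em order} $\pi$ gives the jobs distinct positions $\pi_j\in\{0,\dots,n-1\}$. Its value is
\begin{equation}\label{eq:V}
V(\pi)=\sum_j\alpha_j(n-\pi_j)+\sum_{k=0}^{n-2}G_k,\qquad\mbox{where}\quad G_k=\max\{g_j(n-\pi_j)\mid \pi_j>k\}.
\end{equation}
The question is whether some order has value at least $\Theta$.

Given such an instance, let $K$ be the largest of the numbers $\alpha_j$ and $g_j$, and let $D=4K^2n^3$. We define a scheduling instance by
\begin{equation}\label{eq:times}
a_j=D-\alpha_j,\qquad b_j=\lceil D^2/g_j\rceil.
\end{equation}
We have $D(1-K/D)\le a_j\le D$ and $D^2/g_j\le b_j\le(1+K/D)D^2/g_j$. Hence,
\begin{equation}\label{eq:gamma}
\Big(1-\frac{2K}{D}\Big)\frac{g_j}{D}\le\gamma_j\le\frac{g_j}{D}.
\end{equation}

\begin{lemma}\label{lem:slow}
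Let $Z=\frac12Dn(n+1)-\max_\pi V(\pi)$. Then the instance~(\ref{eq:times}) satisfies $Z\le\opt\le Z+\frac14$.
\end{lemma}
\begin{proof}
For the lower bound, take any schedule. Let $\pi$ be its order of completion, and number the jobs so that $\pi_j=j$. Put $G_{n-1}=0$ and
\[
u_k=n-k-G_k/D,\qquad k=0,\dots,n-1.
\]
Since $0\le G_k\le Kn\le D$, we have $0\le u_k\le n-k$. Let $(h,j)$ be admissible in period $k$. If $h=k$, then $j=*$ or $j>k$, and in the latter case $\gamma_ju_j\le g_j(n-j)/D\le G_k/D$. If $h\ne k$, then $u_h\le n-k-1$ and $\gamma_ju_j\le Kn/D\le1$. In all cases $u_h+\gamma_ju_j\le n-k$. By Lemma~\ref{lem:dual} and $a_k\le D$,
\[
\sum_jC_j\ge\sum_k(n-k)(D-\alpha_k)-\sum_kG_k=\tfrac12Dn(n+1)-V(\pi)\ge Z.
\]

For the upper bound, let $\pi$ maximise $V$, and again number the jobs so that $\pi_j=j$. For $k\le n-2$ let $j(k)>k$ be a job that attains $G_k$. We build a schedule period by period. In period $k$, machine 1 runs job $k$ until it is complete, while machine 2 runs job $j(k)$. In the last period machine 2 is idle.

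Let $\lambda_k\le D$ be the length of period $k$. In total, job $j$ receives
\[
z_j=\gamma_j\sum_{k:\,j(k)=j}\lambda_k\le(n-1)K<a_j
\]
units of work from machine 2. So no job is completed before its own period, the schedule is feasible, and $\lambda_k=a_k-z_k\ge D-nK$. Its value is
\[
\sum_k(n-k)\lambda_k=\sum_k(n-k)a_k-\sum_{k=0}^{n-2}\big(n-j(k)\big)\gamma_{j(k)}\lambda_k.
\]
By~(\ref{eq:gamma}), term $k$ of the last sum is at least
\[
G_k\Big(1-\frac{2K}{D}\Big)\Big(1-\frac{nK}{D}\Big)\ge G_k-\frac{(n+2)K}{D}\,G_k.
\]
Finally, $\sum_kG_k\le\frac12Kn(n-1)$. The value of the schedule is therefore at most
\[
Z+\frac{K^2n(n-1)(n+2)}{2D}\le Z+\frac{K^2n^3}{D}=Z+\frac14.\qedhere
\]
\end{proof}

\section{Hardness for controllable processing times}\label{sec:comp}

An instance of \textsc{Compression} consists of tasks $i=1,\dots,r$ with positive integers $p_i,w_i,c_i$, and two integers $T$ and $Y$. A {\em plan} chooses a length $x_i\in\{p_i,p_i+1\}$ for each task and an order of the tasks on a single machine. Task $i$ is {\em short} if $x_i=p_i$, and {\em long} otherwise. Making it short costs $c_i$, so the cost of the plan is
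\[
\sum_i\big(w_iF_i+c_i(p_i+1-x_i)\big).
\]
The question is whether there is a plan of total length $T$ and cost at most $Y$.

We reduce from 3-\textsc{Partition}. Here we are given $3t$ positive integers of sum $tB$, and we ask whether they can be divided into $t$ triples of sum $B$. Hulett, Will and Woeginger~\cite{hulett} proved that this problem is strongly NP-hard even if the integers are distinct. So let them form a set $S$, whose elements we call {\em items}. We may assume that $B/4<s<B/2$ for all $s\in S$. Indeed, the answer is no unless all items are smaller than $B$, and then we can add $B$ to every item and replace $B$ by $4B$. Now every set of items of sum $B$ is a triple.

The plan of the reduction is as follows. A task has two possible ratios, and choosing its length sends it to one of them. We treat the ratios as if they were machines. Lemma~\ref{lem:squares} will turn the cost into a sum of squares that vanishes only if every ratio receives a prescribed total length. The difficulty is that the two ratios of a task are tied to its length. We get around this by using products of ratios, and by using divisibility to make groups of tasks move together.

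Choose a set $Q$ of $t$ integers $q$, called {\em bins}, such that $q+1$ is prime and $B^2\le q\le R$, where $R=2B^2-1$. Since $t<B$, the prime number theorem shows that such a set exists for all sufficiently large $B$, and it can be found by trial division. The finitely many instances with smaller $B$ can be ignored.

Write $\rho(p)=p/(p+1)$. A task of {\em type} $(\kappa,p)$ has weight $\kappa p$ and possible lengths $p$ and $p+1$. Its ratio is $\kappa$ if it is short, and $\kappa\rho(p)$ if it is long. For the moment we allow rational weights. We create
\begin{itemize}
\item $R$ tasks of type $(1,s)$, for each $s\in S$;
\item $s+1$ tasks of type $(\rho(s),q)$ and $q+1$ tasks of type $(\rho(q),s)$, for each $s\in S$ and $q\in Q$.
\end{itemize}
The possible ratios are $1$, $\rho(s)$, $\rho(q)$ and $\rho(s)\rho(q)$, for $s\in S$ and $q\in Q$.

\begin{lemma}\label{lem:gaps}
Any two of the listed ratios differ by at least $1/(4B^6)$, and each of them is at least $1/(4B^6)$.
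\end{lemma}
\begin{proof}
The ratios are the products of an element of $\{1\}\cup\rho(S)$ and an element of $\{1\}\cup\rho(Q)$. For items $s<s'$ we have
\[
\frac{\rho(s)}{\rho(s')}=1-\frac{s'-s}{(s+1)s'}\le1-\frac1{B^2},
\]
and also $\rho(s)\le1-1/B^2$ for every item $s$. In contrast, every quotient of two elements of $\{1\}\cup\rho(Q)$ exceeds $1-1/B^2$. So equal products have equal first factors, and hence equal second factors. The listed ratios are thus distinct positive fractions with denominators at most $2B^3$, which gives both bounds.
\end{proof}

Given a choice of lengths, the {\em load} $\ell(\kappa)$ is the total length of the tasks with ratio $\kappa$. We prescribe the following non-negative integer loads:
\[
\begin{array}{rclcrcl}
d(\rho(s)\rho(q))&=&(s+1)(q+1),&\qquad& d(\rho(q))&=&(q+1)B,\\[1mm]
d(\rho(s))&=&(s+1)\sum_{q\in Q}q,&& d(1)&=&B\sum_{q\in Q}(R-q).
\end{array}
\]

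\begin{lemma}\label{lem:loads}
There is a choice of lengths with $\ell=d$ if and only if $S$ has a 3-partition.
\end{lemma}
\begin{proof}
Fix $s$ and $q$. Suppose that $y$ tasks of type $(\rho(s),q)$ and $y'$ tasks of type $(\rho(q),s)$ are long. The load of $\rho(s)\rho(q)$ is as prescribed exactly if
\[
(q+1)y+(s+1)y'=(s+1)(q+1).
\]
As $q+1$ is a prime larger than $s+1$, it must divide $y'$. So the solutions are $(y,y')=(s+1,0)$ and $(y,y')=(0,q+1)$. Put $\chi_{sq}=1$ in the first case and $\chi_{sq}=0$ in the second.

Assume that one of these two cases holds for every $s$ and $q$, and let $y_s\in\{0,\dots,R\}$ be the number of long tasks of type $(1,s)$. The other loads are
\[
\ell(\rho(q))=(q+1)\sum_s s\chi_{sq},\qquad
\ell(\rho(s))=(s+1)\Big(y_s+\sum_qq(1-\chi_{sq})\Big),\qquad
\ell(1)=\sum_ss(R-y_s).
\]
The loads of all $\rho(q)$ and $\rho(s)$ are therefore as prescribed exactly if
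\begin{equation}\label{eq:part}
\sum_ss\chi_{sq}=B\quad\mbox{for all }q,\qquad\mbox{and}\qquad y_s=\sum_qq\chi_{sq}\quad\mbox{for all }s.
\end{equation}
These equations imply $\ell(1)=RtB-B\sum_qq=d(1)$.

Given a 3-partition, assign its triples to distinct bins. Set $\chi_{sq}=1$ and $y_s=q$ if item $s$ is in bin $q$, and set all other $\chi_{sq}$ to $0$. This satisfies~(\ref{eq:part}).

Conversely, suppose that~(\ref{eq:part}) holds. Since $y_s\le R<2B^2$ and all bins are at least $B^2$, each item $s$ has $\chi_{sq}=1$ for at most one $q$. The first equations add up to $tB=\sum_ss$, so each item has exactly one such $q$. This divides $S$ into $t$ sets of sum $B$.
\end{proof}

\begin{theorem}\label{thm:comp}
\textsc{Compression} is strongly NP-hard.
\end{theorem}
\begin{proof}
We use the tasks constructed above, and set $T=\sum_\kappa d(\kappa)$. For vectors $v,v'$ indexed by the possible ratios, define
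\[
\langle v,v'\rangle=\sum_\kappa\sum_{\kappa'}\min\{\kappa,\kappa'\}\,v(\kappa)v'(\kappa').
\]
Let $\kappa_1<\kappa_2<\cdots$ be the possible ratios and let $\kappa_0=0$. Then
\[
\langle v,v\rangle=\sum_{h\ge1}(\kappa_h-\kappa_{h-1})\Big(\sum_{h'\ge h}v(\kappa_{h'})\Big)^2.
\]
By Lemma~\ref{lem:gaps}, this is at least $1/(4B^6)$ for every non-zero integer vector $v$.

We choose the prices so as to complete the square. Let
\[
\varphi_i(x)=\tfrac12w_ix+\sum_\kappa\min\{w_i,\kappa x\}\,d(\kappa),\qquad c_i=\varphi_i(p_i+1)-\varphi_i(p_i)>0.
\]
For every choice of lengths we have
\[
\sum_i\varphi_i(x_i)=\tfrac12\sum_iw_ix_i+\langle\ell,d\rangle
\qquad\mbox{and}\qquad
c_i(p_i+1-x_i)=\varphi_i(p_i+1)-\varphi_i(x_i).
\]
By Lemma~\ref{lem:squares}(ii), the cheapest plan with these lengths costs
\[
\tfrac12\sum_iw_ix_i+\tfrac12\langle\ell,\ell\rangle+\sum_i\big(\varphi_i(p_i+1)-\varphi_i(x_i)\big)
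=Y_0+\tfrac12\langle\ell-d,\ell-d\rangle,
\]
where $Y_0=\sum_i\varphi_i(p_i+1)-\frac12\langle d,d\rangle$ does not depend on the lengths. Now apply Lemma~\ref{lem:loads}. If a 3-partition exists, then some plan has $\ell=d$, total length $T$ and cost $Y_0$. If not, then every plan, of any total length, costs at least $Y_0+1/(8B^6)$.

It remains to make the data integer. Let $r$ be the number of tasks, $H=r\big(1+\sum_i(p_i+1)\big)$ and $N=8B^6(H+1)$. Replace $w_i$ by $\lceil Nw_i\rceil$ and $c_i$ by $\lceil Nc_i\rceil$. This multiplies the cost of each plan by $N$ and then adds between $0$ and $H$. Put $Y=\lceil NY_0\rceil+H$. If a 3-partition exists, some plan of total length $T$ costs at most $Y$. Otherwise every plan costs at least $NY_0+H+1>Y$.

The number of tasks and the absolute values of all numbers are bounded by a polynomial in $B$, and the rational numbers used on the way have polynomially many digits.
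\end{proof}

In Vickson's problem~\cite{vickson} each length may be chosen from an interval, at a linear price, and the total length is free.

\begin{corollary}\label{cor:vickson}
Minimising total weighted completion time plus linear compression cost on a single machine is strongly NP-hard, even if each task can be compressed by at most one time unit.
\end{corollary}
\begin{proof}
For a fixed order the cost is affine in the lengths, so allowing $x_i\in[p_i,p_i+1]$ does not change the minimum cost. In the proof above, the lower bound for no-instances holds for plans of any total length.
\end{proof}

\section{Hardness for two machines}\label{sec:main}

We now express \textsc{Compression} in terms of the value~(\ref{eq:V}). The length of a task will be the number of indices $k$ for which its job supplies the maximum $G_k$. Lemma~\ref{lem:squares}(i) produces the squares of these lengths. The differences between the $g_j$ add linear terms, which we tune so that the best lengths are $p_i$ and $p_i+1$. The differences between the $\alpha_j$ provide the weights.

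\begin{lemma}\label{lem:ordering}
\textsc{Ordering} is strongly NP-hard.
\end{lemma}
\begin{proof}
Take an instance of \textsc{Compression}. We may assume that $T\ge r\ge1$ and $Y\ge0$, since other instances are trivial. With $c_{\max}=\max_ic_i$, define
\[
M=Y+1+Tc_{\max},\qquad e_i=M(2p_i+1)+c_i,\qquad e_{\max}=\max_ie_i,
\]
\[
n=e_{\max}T^2+1,\qquad g=2Mn,\qquad A=n^2\Big(g+e_{\max}+\sum_iw_i\Big).
\]
Note that $n\ge T+2$. We create the following $n$ jobs.
\begin{center}
\begin{tabular}{llll}
Kind & Number & $\alpha_j$ & $g_j$\\ \hline
{\em task job} $i$ & one for each task $i$ & $A+nw_i$ & $g+e_i$\\
{\em filler} & $T+1-r$ & $A$ & $g$\\
{\em tail job} & $n-T-1$ & $0$ & $g$
\end{tabular}
\end{center}
The task jobs and fillers together are the {\em front jobs}. An order is {\em regular} if the front jobs occupy positions $0,\dots,T$.

First we show that every order of maximum value is regular. We have
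\[
V(\pi)=A\sum_{j\ \mathrm{front}}(n-\pi_j)+\Big[n\sum_iw_i(n-\pi_i)+\sum_kG_k\Big].
\]
The term in square brackets lies strictly between $0$ and $A$. The first sum is the same for all regular orders, and it is smaller by at least $1$ for every other order. This proves the claim.

Now fix a regular order $\pi$. For $k\ge T$ only tail jobs follow position $k$, so $G_k=g(n-k-1)$. For $k<T$ the maximum $G_k$ is attained only by front jobs, since the job in position $T$ beats every tail job.

A {\em chain} is a sequence of positions $0=k_0<k_1<\dots<k_\nu=T$. For $h\ge1$ it gives the job $j$ in position $k_h$ the length $x_j=k_h-k_{h-1}$. All other front jobs get length $0$. Let $V(\pi,x)$ be the value obtained from~(\ref{eq:V}) when $\sum_{k<T}G_k$ is replaced by $\sum_{j\ \mathrm{front}}x_jg_j(n-\pi_j)$. We claim that
\begin{equation}\label{eq:chain}
V(\pi)=\max_{\mathrm{chains}}V(\pi,x).
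\end{equation}
The job in position $k_h$ is a candidate for $G_k$ whenever $k_{h-1}\le k<k_h$, so $V(\pi)\ge V(\pi,x)$ for every chain. To get equality, as long as $k_{h-1}<T$ let $k_h$ be the position of a job that attains $G_{k_{h-1}}$. Then $k_h\le T$. As $G_k$ is non-increasing in $k$, this job attains $G_k$ for all $k$ with $k_{h-1}\le k<k_h$. This proves~(\ref{eq:chain}).

Next we compute $V(\pi,x)$. The lengths add up to $T$. If the jobs of positive length run back to back in the order $\pi$, then job $j$ finishes at time $\pi_j$. So Lemma~\ref{lem:squares}(i) gives $\sum_jx_j\pi_j=\frac12T^2+\frac12\sum_jx_j^2$. Here and below, $j$ ranges over the front jobs and $i$ over the task jobs. Using $g=2Mn$, we get
\[
\sum_jx_jg_j(n-\pi_j)=g\big(nT-\tfrac12T^2\big)-nM\sum_jx_j^2+n\sum_ie_ix_i-\sum_ie_ix_i\pi_i.
\]
By the choice of $e_i$,
\[
Mx_i^2-e_ix_i=M(x_i-p_i)(x_i-p_i-1)+c_i(p_i+1-x_i)-(p_i+1)(Mp_i+c_i).
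\]
Collecting terms, we obtain
\begin{equation}\label{eq:key}
V(\pi,x)=V_0-n(M\Delta+\Gamma)-\sum_ie_ix_i\pi_i,
\end{equation}
where
\begin{align*}
\Delta&=\sum_i(x_i-p_i)(x_i-p_i-1)+\sum_{j\ \mathrm{filler}}x_j^2,\\
\Gamma&=\sum_i\big(w_i\pi_i+c_i(p_i+1-x_i)\big),\\
V_0&=A\sum_{k=0}^T(n-k)+n^2\sum_iw_i+g\sum_{k=T}^{n-2}(n-k-1)+g\big(nT-\tfrac12T^2\big)+n\sum_i(p_i+1)(Mp_i+c_i).
\end{align*}
The integer $V_0$ depends only on the instance. Every term of $\Delta$ is a non-negative integer. The last sum in~(\ref{eq:key}) lies between $0$ and $e_{\max}T^2=n-1$. We set
\[
\Theta=V_0-nY-(n-1).
\]

Suppose that there is a plan of total length $T$ and cost at most $Y$. Put task job $i$ in position $F_i$, the fillers in the remaining positions among $0,\dots,T$, and the tail jobs last. In particular, position $0$ holds a filler. The finishing times, preceded by $0$, form a chain that gives each task job its length in the plan. So $\Delta=0$ and $\Gamma\le Y$, and~(\ref{eq:chain}) and~(\ref{eq:key}) give $V(\pi)\ge\Theta$.

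Conversely, suppose that some order has value at least $\Theta$. Then there are a regular order and a chain with $V(\pi,x)\ge\Theta$. By~(\ref{eq:key}) we have $n(M\Delta+\Gamma)\le nY+n-1$, and so $M\Delta+\Gamma\le Y$ by integrality. Since $\Gamma\ge-\sum_ic_ix_i\ge-Tc_{\max}$, it follows that $M\Delta<M$. Hence $\Delta=0$. This means that $x_i\in\{p_i,p_i+1\}$ for every task job and that all fillers have length $0$. The jobs of positive length are therefore exactly the task jobs. They form a plan of total length $T$ with $F_i=\pi_i$, and its cost is $\Gamma\le Y$.

The number of jobs and all numbers are polynomial in the unary size of the given instance. The lemma now follows from Theorem~\ref{thm:comp}.
\end{proof}

\begin{theorem}\label{thm:main}
The problem $R2|pmtn|\sum C_j$ is strongly NP-hard. It has no fully polynomial-time approximation scheme (FPTAS), unless $\mathrm{P}=\mathrm{NP}$.
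\end{theorem}
\begin{proof}
Take an instance of \textsc{Ordering} as constructed in Lemma~\ref{lem:ordering}, and form the scheduling instance~(\ref{eq:times}). Its processing times are positive integers of size at most $D^2$, which is polynomially bounded. Let $\Lambda=\frac12Dn(n+1)-\Theta$. Since $V$ takes integer values, Lemma~\ref{lem:slow} gives $\opt\le\Lambda+\frac14$ for a yes-instance and $\opt\ge\Lambda+1$ for a no-instance. This proves strong NP-hardness.

Running all jobs on machine 1 shows that $\opt\le Dn^2$. So an FPTAS with $\epsilon=1/(4Dn^2)$ would find, in polynomial time, a schedule of value at most $\opt+\frac14$. That would distinguish the two cases.
\end{proof}

\begin{corollary}\label{cor:m}
Both statements of Theorem~\ref{thm:main} hold for $Rm|pmtn|\sum C_j$, for every fixed $m\ge2$.
\end{corollary}
\begin{proof}
Add $m-2$ machines on which every job takes time $4mD^2n^2$. Each of them supplies work at rate at most $1/(4mDn^2)$. The upper bound of Lemma~\ref{lem:slow} remains valid. For the lower bound use the same numbers $u_j$, which satisfy $u_j\le n-k$ for $j\ge k$. In period $k$ the $u$-weighted work now grows at rate at most $(n-k)\big(1+1/(4Dn^2)\big)$. Summing as in Lemma~\ref{lem:dual} gives
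\[
Z\le\Big(1+\frac1{4Dn^2}\Big)\opt\le\opt+\frac14.
\]
So $\opt\le\Lambda+\frac14$ for a yes-instance and $\opt\ge\Lambda+\frac34$ for a no-instance. An additive error of $\frac14$ still distinguishes these cases.
\end{proof}

The hard two-machine instances are close to trivial ones. We have $e_{\max}/g\le1/T^2$ and $K/D\le1/T^2$. So on each machine all processing times agree up to a factor $1+O(1/T^2)$, and the instance is a small perturbation of identical jobs on two uniform machines.

\section{Hardness with job splitting}\label{sec:split}

With job splitting, both machines may work on the same job at the same time. On two identical machines, total completion time can then be minimised in $O(n\log n)$ time, even with a uniform setup time for every job part~\cite{split}. On two unrelated machines the problem is hard without any setup times.

\begin{theorem}\label{thm:split}
The problem $R2|split|\sum C_j$ is strongly NP-hard. It has no FPTAS, unless $\mathrm{P}=\mathrm{NP}$.
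\end{theorem}
\begin{proof}
Take the instance from the proof of Theorem~\ref{thm:main} and delete one filler $f$. We identify an order of the remaining jobs with the order $\pi$ of all $n$ jobs that has $f$ in position $0$. So the jobs and periods are numbered $1,\dots,n-1$, and period $k$ is still counted $n-k$ times. Lemma~\ref{lem:dual} holds with the same proof if the pairs $(j,j)$ with $j\ge k$ are also called admissible in period $k$. We repeat the proof of Lemma~\ref{lem:slow}, using $G_{k-1}=\max_{j\ge k}g_j(n-j)$ in period $k$.

For the lower bound put $u_k=n-k-G_{k-1}/D$. Let $(h,j)$ be admissible in period $k$. Then $\gamma_ju_j\le G_{k-1}/D\le1$, and either $h=k$ or $u_h\le n-k-1$. So $u_h+\gamma_ju_j\le n-k$, and every schedule with order $\pi$ has value at least
\begin{equation}\label{eq:split}
\sum_{k=1}^{n-1}\big((n-k)a_k-G_{k-1}\big)=\tfrac12Dn(n+1)-V(\pi)-na_f.
\end{equation}

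For the upper bound, in period $k$ let machine 1 run job $k$ and let machine 2 run a job $j\ge k$ that attains $G_{k-1}$. The period ends when job $k$ is complete. As before, each period has length at most $D$, and each job $j$ receives $z_j\le(n-1)K$ units of work from machine 2. So period $k$ has length $a_k-z_k\ge D-nK$. The calculation in Lemma~\ref{lem:slow} shows that this schedule exceeds~(\ref{eq:split}) by at most $\frac14$.

For a yes-instance, the proof of Lemma~\ref{lem:ordering} gives an order with $V(\pi)\ge\Theta$ and a filler in position $0$. We may take this filler to be $f$, so the optimum is at most $\Lambda-na_f+\frac14$. For a no-instance it is at least $\Lambda-na_f+1$. Both statements follow as in Theorem~\ref{thm:main}.
\end{proof}

\section{Epilogue}\label{sec:epilogue}

Table~\ref{tab} places our results among the known ones for total completion time on parallel machines. In the first field, $P$, $Q$ and $R$ stand for identical, uniform and unrelated machines. In the second field, $pmtn$ stands for preemption, $split$ for job splitting and $s$ for a uniform setup time. The entries that exclude an FPTAS assume $\mathrm{P}\ne\mathrm{NP}$.

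Our reduction uses a second machine that is slower than the first by a factor polynomial in $n$. It does not show whether strong NP-hardness persists when all quotients $a_j/b_j$ lie between two positive constants. We leave this as an open question.

\begin{table}[ht]
\caption{Minimising total completion time on parallel machines}\label{tab}
\begin{center}
\begin{tabular}{lll}
Problem & Complexity & Algorithm\\ \hline\hline
$R\,|\,|\,\sum C_j$ & in P & assignment \cite{bruno,horn}\\ \hline
$P\,|\,pmtn\,|\,\sum C_j$ & in P & shortest job first, cf.\ \cite{mcnaughton}\\
$Q\,|\,pmtn\,|\,\sum C_j$ & in P & shortest job on fastest machine \cite{gonzalez}\\
$R2\,|\,pmtn\,|\,\sum C_j$ & strongly NP-hard (Theorem~\ref{thm:main}) & PTAS \cite{afrati}, no FPTAS\\
$Rm\,|\,pmtn\,|\,\sum C_j$, $m\ge3$ & strongly NP-hard (Corollary~\ref{cor:m}) & PTAS \cite{afrati}, no FPTAS\\
$R\,|\,pmtn\,|\,\sum C_j$ & APX-hard \cite{sitters17} & 1.698-approximation \cite{sitters17}\\ \hline
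$P2\,|\,s,split\,|\,\sum C_j$ & in P & $O(n\log n)$ time \cite{split}\\
$R2\,|\,split\,|\,\sum C_j$ & strongly NP-hard (Theorem~\ref{thm:split}) & constant factor \cite{cvv}, no FPTAS\\ \hline\hline
\end{tabular}
\end{center}
\end{table}

\end{document}
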